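\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear]{natbib}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{Information and First-Price Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the first-price auction when values are independent but bidders may have information about one another. Without such information, the auction secures a share $1-1/e^{2}$ of the optimal welfare. With it, the best known guarantee was $1-1/e$, and Jin and Lu left the tight share open in three cases. We show that it is exactly $1-1/e$ for Bayes correlated equilibria, and also for Bayes coarse correlated equilibria without overbidding. For Bayes correlated equilibria without overbidding, it lies between $0.651$ and $0.799$. Independence therefore improves on $1-1/e$ only when bidders both respond to their information and avoid overbidding, and even then the share $1-1/e^{2}$ is lost.
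\end{abstract}

\section{Introduction}

A bidder in a first-price auction shades her bid according to what she knows about her rivals. Bidders who know different things shade differently, so the item need not go to the one who values it most. An auctioneer seldom controls what bidders learn about one another. How much welfare does the auction secure whatever they learn?

\citet{ST13} show that equilibrium welfare is at least a share $1-1/e\approx0.632$ of the optimum, and this is tight when values are correlated \citep{S14}. When values are independent and each bidder knows only her own, \citet{JL23a} show that the tight share is $1-1/e^{2}\approx0.865$. Their analysis rests on the independence of \emph{bids}, which additional information destroys. \citet[Tables 1 and 2]{JL23b} classify the known guarantees by solution concept and by whether bids may exceed values. Three entries are left open, all for independent values.

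Table \ref{tab} lists these entries. We determine the first two exactly. We do not find the exact value of the third, but we show that it equals neither of its previously known bounds.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
Class of equilibria & Previously & This paper\\
\hline
Bayes correlated & $[0.632,\,0.865]$ & $1-1/e$\\
Bayes coarse correlated, no overbidding & $[0.632,\,0.814]$ & $1-1/e$\\
Bayes correlated, no overbidding & $[0.632,\,0.865]$ & $[0.651,\,0.799]$\\
\hline
\end{tabular}
\caption{Worst-case share of optimal welfare with independent values}
\label{tab}
\end{table}

One force explains all three entries. Welfare is lowest when a weak bidder wins and pays nearly her whole value. She will do so only if some loser bids just below her, and the question is who places this \emph{supporting bid}. If overbidding is allowed, an informed bidder with no value for the item can place it. If equilibrium is coarse, the strong bidder can. Proposition \ref{prop:tight} shows that either possibility brings welfare down to $1-1/e$.

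Our main guarantee, Proposition \ref{prop:guarantee}, concerns the case in which neither is possible. Support is then costless only if a third bidder has a value close to the price. Independence limits how often this happens: if weak rivals are sometimes absent, then there is sometimes exactly one of them. Proposition \ref{prop:example} shows that it nevertheless happens often enough to push welfare below $0.8$.

\paragraph*{Related Literature.}

This paper belongs to the literature on the price of anarchy of first-price auctions. For Bayes--Nash equilibria with independent values, \citet{HTW18} first improved on $1-1/e$, \citet{JL23a} found the tight bound, and \citet{CJLT26} shortened its proof. \citet{Tr26} extend the guarantee approximately to weakly dependent values. Here, values are exactly independent but bids can be arbitrarily dependent. For commonly known values, \citet{FLN16} show that correlated equilibria are efficient and that the tight share for coarse equilibria without overbidding is about $0.8136$.

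We borrow several tools. Our random deviation modifies that of \citet{ST13} by letting it start at the bidder's own equilibrium bid. Bounding the price distribution through a bidder's payoff follows \citet{FLN16}. Proposition \ref{prop:tight} is a short adaptation of two examples of \citet{S14}, one with correlated values and one with a losing bidder who overbids. Our analysis is also related to \citet{BBM17}, who bound revenue across all information structures, and to \citet{Z26}, who does so for coarse equilibria. From \citet{BBM17} we take the idea of making a bidder indifferent to raising her bid, and from \citet{B03} the use of a loser who randomizes just below the price.

\section{Model}

\paragraph{Primitives.}

One item is sold to $n\ge2$ risk-neutral bidders. Bidder $i$ has value $v_{i}\ge0$. Values are independent and have finite means, but need not be identically distributed. Each bidder submits a bid $b_{i}\ge0$, and the highest bidder wins and pays her bid. Ties are broken by a fixed rule, which plays no role in our results. Let $w:=\max_{i}b_{i}$ be the price, $t_{i}:=\max_{j\ne i}b_{j}$ the highest bid that $i$ faces, and $u_{i}(v_{i},b)$ her payoff.

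Rank the bidders by value, breaking ties by index. We call the first two the \emph{leader} and the \emph{runner-up}, and label them $(1)$ and $(2)$. The three highest values are $V_{1}\ge V_{2}\ge V_{3}$, with $V_{3}=0$ if $n=2$.

\paragraph{Information.}

Each bidder knows her own value and may also observe a signal that is correlated with the other values and signals. An \emph{outcome} is a joint distribution of $(v,b)$ under which $v$ has the prior distribution.

\paragraph{Equilibrium.}

An outcome is a \emph{Bayes correlated equilibrium} (BCE) if, for every $i$ and every measurable deviation $\delta$,
\begin{equation}
\E\,u_{i}(v_{i},b)\ \ge\ \E\,u_{i}\big(v_{i},\delta(v_{i},b_{i}),b_{-i}\big).\label{eq:obey}
\end{equation}
These are the outcomes of Bayes--Nash equilibria under some signals \citep{BM16}. An outcome is a \emph{Bayes coarse correlated equilibrium} (BCCE) if \eqref{eq:obey} holds for deviations that depend only on $v_{i}$. In both cases, random deviations are unprofitable as well.\footnote{As in \citet{JL23b}, a bid may be correlated with rivals' values. The concept that describes no-regret learning \citep{HST15} is narrower, because there strategies are drawn independently of values. Our constructions do not apply to it.} An outcome has \emph{no overbidding} if $b_{i}\le v_{i}$ almost surely for every $i$.

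\paragraph{Welfare.}

Let $\Pi:=\sum_{i}\E\,u_{i}$ be the bidders' total payoff. Welfare is $W:=\Pi+\E\,w$, the expected value of the winner, and optimal welfare is $\OPT:=\E\,V_{1}>0$. The \emph{guarantee} of a class of equilibria is the infimum of $W/\OPT$ over all $n$, all priors, and all outcomes in the class. Throughout, $\beta:=1-1/e$.

\section{Main Results}

\subsection{Welfare Guarantees}

We start from a family of deviations. Fix $q\in(0,1)$. A bidder with value $v>0$ picks a \emph{floor} $a\in[0,(1-q)v]$ and bids $z\in[a,(1-q)v+qa]$ with density $1/\big((v-z)\ln(1/q)\big)$. Against a highest rival bid $t$, she earns $\sigma(v,a,t)/\ln(1/q)$, where
\[
\sigma(v,a,t):=\big((1-q)v+qa-\max\{a,t\}\big)^{+}.
\]
A bidder with $v=0$ bids $0$, and the same formula applies. In a BCE, for any floors $a_{i}$ that depend on $(v_{i},b_{i})$, summing \eqref{eq:obey} over bidders gives
\begin{equation}
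\ln(1/q)\,\Pi\ \ge\ \E\sum_{i}\sigma(v_{i},a_{i},t_{i}).\label{eq:sum}
\end{equation}
With $a_{i}=0$, this also holds in a BCCE. Taking $q=1/e$ then recovers the bound of \citet{ST13} for every class that we consider:
\begin{equation}
W\ \ge\ \E\big[w+(\beta V_{1}-w)^{+}\big]\ \ge\ \beta\,\OPT.\label{eq:ST}
\end{equation}

Now fix a BCE without overbidding. We derive two further bounds. For the first, let each bidder use the floor $a_{i}=\min\{b_{i},(1-q)v_{i}\}$, and write $\sigma_{i}:=\sigma(v_{i},a_{i},t_{i})$. Since $a_{i}\le w$ and $t_{i}\le w$,
\[
w+\sigma_{(1)}\ge(1-q)V_{1}+qa_{(1)}\qquad\text{and}\qquad\sigma_{(2)}\ge y-m,
\]
where $y:=(1-q)V_{2}$ and $m:=\min\{w,y\}$. We claim that
\begin{equation}
qa_{(1)}+\sigma_{(2)}\ \ge\ q(y-V_{3})^{+}+(1-q)(y-m).\label{eq:pointwise}
\end{equation}
There are three cases.
\begin{itemize}
\item Someone other than the leader and the runner-up bids at least $m$. As she does not overbid, $V_{3}\ge m$. Hence $y-m\ge(y-V_{3})^{+}$, and $\sigma_{(2)}\ge y-m$ gives \eqref{eq:pointwise}.
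\item The leader bids at least $m$. Then $a_{(1)}\ge m$, so the left side is at least $qm+y-m=qy+(1-q)(y-m)$.
\item Everyone but the runner-up bids less than $m$. Then she bids $w$, so $a_{(2)}=m>t_{(2)}$ and $\sigma_{(2)}=qm+y-m$, which is the same quantity.
\end{itemize}
Combining \eqref{eq:sum} and \eqref{eq:pointwise} yields the \emph{runner-up bound}:
\begin{equation}
\E\,w+\ln(1/q)\,\Pi\ \ge\ \E\Big[(1-q)V_{1}+q(y-V_{3})^{+}+(1-q)(y-w)^{+}\Big].\tag{RB}\label{eq:RB}
\end{equation}

For the second bound, let $L$ denote the leader's identity together with her value. When $V_{1}>0$, define
\[
\pi:=\sup_{z\in[0,1)\cap\mathbb{Q}}\ (1-z)\Pr\big(\min\{w,V_{2}\}<zV_{1}\mid L\big)\ \in[0,1].
\]
Let bidder $i$ with value $v$ deviate to $zv$, where $z$ is the first rational, in a fixed enumeration, that attains this supremum to within $\varepsilon$ at $L=(i,v)$. Her payoff is never negative. When she is the leader, $t_{i}\le\min\{w,V_{2}\}$, because nobody overbids. Summing over bidders and letting $\varepsilon\to0$ gives $\Pi\ge\E[\pi V_{1}]$. This is the \emph{leader bound}:
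\begin{equation}
W\ \ge\ \E\big[\pi V_{1}+w\big].\tag{LB}\label{eq:LB}
\end{equation}

Neither bound uses independence, and each can equal $\beta\,\OPT$. Independence prevents them from being that low together.

\begin{prop}
\label{prop:guarantee}In every BCE without overbidding, $W\ge0.651\,\OPT$.
\end{prop}

The two bounds pull in opposite directions. For \eqref{eq:LB} to be near $\beta\,\OPT$, the price must often be near zero, and the runner-up must often have a substantial value. For \eqref{eq:RB} to be near $\beta\,\OPT$, a price near zero requires all rivals to be negligible, and a substantial runner-up requires a comparable third bidder. The number of substantial rivals must therefore often be zero and often be at least two, but rarely be one. Independent rivals cannot behave in this way.

Together with \eqref{eq:ST} and the constructions in Subsection \ref{sec:attain}, Proposition \ref{prop:guarantee} gives our main result.

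\begin{thm}
\label{thm:main}With independent values, the guarantee is exactly $1-1/e$ for BCE, for BCCE, and for BCCE without overbidding. For BCE without overbidding, it lies in $[0.651,\,0.799]$.
\end{thm}

\subsubsection*{Proof of Proposition \ref{prop:guarantee}.}

\begin{proof}
At $q=1/e$, the left side of \eqref{eq:RB} is $W$. Multiply this inequality by $\beta$, multiply \eqref{eq:LB} by $1/e$, and add. The result is
\[
W\ \ge\ \beta\,\OPT+\E[V_{1}\Gamma],\qquad\Gamma:=\frac{\beta}{e}\,G+\beta^{2}S+\frac{1}{e}\,(\pi+\bar{w}-\beta),
\]
where $G$, $S$ and $\bar{w}$ are the expectations of $(\beta V_{2}-V_{3})^{+}/V_{1}$, $(\beta V_{2}-w)^{+}/V_{1}$ and $w/V_{1}$ conditional on $L$. Realizations with $V_{1}=0$ contribute nothing. As $\beta>0.6321$, it suffices to show that $\Gamma\ge0.0189$.

Condition on $L$ and rescale so that $V_{1}=1$. The leader's rivals still have independent values, because the conditioning only truncates each value separately. Let $F(z):=\Pr(w\le z)$ and $p(z):=\Pr(V_{2}\le z)$. By the definition of $\pi$, approaching $z$ from above,
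\begin{equation}
F(z)\le\frac{\pi}{1-z}\quad\text{ and }\quad p(z)\le\frac{\pi}{1-z}\qquad\text{for all }z\in[0,1).\label{eq:cdf}
\end{equation}

\medskip
\textbf{The price.} Let $d(z):=\pi/(1-z)-F(z)\ge0$ and $D:=\int_{0}^{1-\pi}d(z)\,dz$. With the convention $0\ln0=0$,
\[
\bar{w}\ \ge\ \int_{0}^{1-\pi}\big(1-F(z)\big)dz\ =\ 1-\pi+\pi\ln\pi+D,
\]
and so
\begin{equation}
\pi+\bar{w}-\beta\ \ge\ 1/e+\pi\ln\pi+D.\label{eq:price}
\end{equation}

\medskip
\textbf{The gap between rivals.} Let $r(z):=\Pr(w\le z<\beta V_{2})$, so that $\int_{0}^{\infty}r(z)\,dz=S$. If $w\le\beta^{2}z$, then either $V_{2}\le\beta z$ or $w\le\beta^{2}z<\beta V_{2}$. Hence, for $0\le z<1-\pi$,
\begin{equation}
p(\beta z)\ \ge\ F(\beta^{2}z)-r(\beta^{2}z)\ \ge\ \pi-d(\beta^{2}z)-r(\beta^{2}z).\label{eq:p}
\end{equation}
On the same range, define $\omega(z):=\min\{1,\ln((1-z)/\pi)\}\in[0,1]$, with $\omega=1$ if $\pi=0$. Lemma \ref{lem:indep} in Appendix \ref{app:support} and \eqref{eq:cdf} imply
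\[
\Pr(V_{3}\le\beta z,\ V_{2}>z)\ \ge\ p(\beta z)\,\omega(z).
\]
Let $\Omega(\pi):=\int_{0}^{1-\pi}\omega(z)\,dz$. Integrating, and using \eqref{eq:p} and $\omega\le1$,
\begin{equation}
G\ =\ \beta\int_{0}^{\infty}\Pr(V_{3}\le\beta z,\ V_{2}>z)\,dz\ \ge\ \beta\pi\,\Omega(\pi)-\frac{D+S}{\beta}.\label{eq:gap}
\end{equation}

\medskip
\textbf{Combining the estimates.} Substitute \eqref{eq:price} and \eqref{eq:gap} into $\Gamma$. The terms in $D$ cancel, leaving
\[
\Gamma\ \ge\ \frac{1}{e}\Big[\beta^{2}\pi\,\Omega(\pi)+\frac{1}{e}+\pi\ln\pi\Big]+\Big(\beta^{2}-\frac{1}{e}\Big)S.
\]
The last term is nonnegative because $\beta^{2}>1/e$. By Lemma \ref{lem:g} in Appendix \ref{app:support}, the bracket is at least $0.0514$. Thus $\Gamma\ge0.0514/e>0.0189$.
\end{proof}

\subsection{\label{sec:attain}Attaining Low Welfare}

Our constructions share one device. Fix a small $\eta>0$. Say that a price $w\ge\eta$ is \emph{supported} if one loser draws her bid uniformly from $[w-\eta,w]$ and all other losers bid below $w$. Consider a winner with value $v\ge w+\eta$ who does not observe the draw. A bid $z\in[w-\eta,w]$ earns her at most $(v-z)(z-w+\eta)/\eta$. This expression increases in $z$, so $w$ is her best bid. A loser whose value is at most $w$ has no profitable deviation either. Ties for the highest bid have probability zero.

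\begin{prop}
\label{prop:tight}For every $\varepsilon>0$, each of the following exists with independent values and $W\le(\beta+\varepsilon)\OPT$:
\begin{enumerate}
\item[(a)] a BCE with three bidders;
\item[(b)] a BCCE without overbidding with two bidders.
\end{enumerate}
\end{prop}

In (a), the two bidders who can win know nothing beyond their own values. The whole loss is caused by informing a bidder who never wins.

\subsubsection*{Proof of Proposition \ref{prop:tight}.}

\begin{proof}
Let $X$ satisfy $\Pr(X\le z)=1/(e(1-z))$ for $z\in[0,\beta]$. Then $\Pr(X=0)=1/e$ and $\E X=\beta-1/e$. Bidder 1 has value $1+\eta$. Bidder 2 has value $\eta$ if $X=0$ and $X+2\eta$ otherwise. In (a), bidder 3 has value $0$. Only one value is random, so values are independent.

The price is $X+\eta$. If $X=0$, bidder 1 wins, bidder 2 supports the price, and bidder 3, if present, bids $0$. If $X>0$, bidder 2 wins. In (a), bidder 3 then supports the price and bidder 1 bids $\eta$. In (b), bidder 1 supports it, and nobody overbids.

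\medskip
\textbf{Optimality.} Bidder 2 either loses with a value equal to the price or wins at a supported price with margin $\eta$. Bidder 3 earns zero and cannot earn more. Neither has a profitable deviation.

Bidder 1 earns $1/e$. A fixed bid below $\eta$ can win only when $X=0$, where the price is supported, so it is unprofitable. A fixed bid $\eta+z$ with $z\ge0$ can win only when $X\le z$, so it earns at most $(1-z)^{+}\Pr(X\le z)\le1/e$. This proves that (b) is a BCCE. In (a), bidder 1's bid is constant, so fixed bids are her only deviations and the outcome is a BCE.

\medskip
\textbf{Welfare.} We have $\OPT\ge1$ and $W\le1/e+\E X+2\eta=\beta+2\eta$. Take $\eta\le\varepsilon/2$.
\end{proof}

When neither source of support is available, the weak bidders must support one another.

\begin{prop}
\label{prop:example}There exist independent values and a BCE without overbidding such that $W<0.799\,\OPT$.
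\end{prop}

In the construction, one strong bidder faces many weak bidders, each of whom is rarely active. If at least two weak bidders are active, the best of them wins at the value of the second best. Otherwise the strong bidder wins. Her information is designed so that she never knows whether a higher bid would have helped.

\subsubsection*{Proof of Proposition \ref{prop:example}.}

\begin{proof}
There are one strong bidder and $N\ge2$ weak bidders, indexed $1,\dots,N$. Let $\lambda:=7/5$ and $\theta:=\lambda/N$. Each weak bidder is independently \emph{active} with probability $\theta/(1+\theta)$.

Define the \emph{level} $J$ as follows. If nobody is active, $J=0$. If one bidder is active, $J$ is her index. If several are active, $J$ is the second-highest active index. Let $h_{j}$ be the probability that $J=j$ with at most one active bidder, and $\ell_{j}$ the probability that $J=j$ with several. With $P_{0}:=(1+\theta)^{-N}$, we have $h_{0}=P_{0}$ and, for $j\ge1$,
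\[
h_{j}=P_{0}\theta,\qquad\ell_{j}=P_{0}\theta^{2}(1+\theta)^{j-1}(N-j).
\]
Let $M_{j}:=\Pr(J\le j)$. Set $x_{0}:=0$, define
\begin{equation}
1-x_{j}:=\frac{1-x_{j-1}}{1+\ell_{j}/M_{j-1}}\qquad\text{for }j=1,\dots,N-1,\label{eq:x}
\end{equation}
and set $x_{N}:=(1+x_{N-1})/2$. Then $x_{0}<\dots<x_{N}<1$. Choose $\eta\in(0,1/N]$ no larger than $1-x_{N}$ or any gap $x_{j}-x_{j-1}$.

\medskip
\textbf{Values and bids.} The strong bidder has value $1+\eta$. Weak bidder $j$ has value $x_{j}+\eta$ if active and $\eta$ otherwise. The price is $x_{J}+\eta$. The strong bidder wins if at most one weak bidder is active. Otherwise the active bidder with the highest index wins. The price is supported by weak bidder $J$, or by weak bidder 1 if $J=0$. All other losing weak bidders bid $0$.

The strong bidder bids $x_{K}+\eta$, where $K$ is defined by recursion on the level. If she is to win, $K=J$. If she is to lose at level $j$, then $K$ is drawn afresh from its own distribution conditional on $J\le j-1$. In that case $K<j$, so she does lose. Nobody overbids.

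\medskip
\textbf{Weak bidders' optimality.} Every losing weak bidder has a value at most equal to the price. A winning weak bidder has a value at least $\eta$ above a supported price. Thus no weak bidder would gain from deviating, even if she knew all the values.

\medskip
\textbf{Strong bidder's optimality.} Let $m_{i}(j):=\Pr(K=i,\ J\le j)$. By construction, $m_{i}(j)=0$ for $j<i$, $m_{i}(i)=h_{i}$, and
\[
m_{i}(j)=m_{i}(j-1)\big(1+\ell_{j}/M_{j-1}\big)\qquad\text{for }j>i.
\]
Together with \eqref{eq:x} and $\ell_{N}=0$, this gives
\begin{equation}
(1-x_{j})\,m_{i}(j)\ \le\ (1-x_{i})\,h_{i}\qquad\text{for all }j\ge i.\label{eq:indiff}
\end{equation}
The right side is her payoff on the event $K=i$. Suppose that on this event she instead bids $z+\eta$ with $z\ge x_{i}$, and let $j$ be the largest index with $x_{j}\le z$. When $J>j$, a weak bidder bids $x_{J}+\eta$ and she still loses. She therefore earns at most the left side of \eqref{eq:indiff}. A bid below $x_{i}+\eta$ can win only when $J=i$. There the price is supported and her margin is $1-x_{i}\ge\eta$, so such a bid is unprofitable too. The outcome is a BCE.

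\medskip
\textbf{Welfare.} Weak bidder $k$ wins with probability $P_{0}\theta\big((1+\theta)^{k-1}-1\big)$, and her win lowers welfare by $1-x_{k}$. Hence
\begin{equation}
\OPT-W=\sum_{k=1}^{N}P_{0}\theta\big((1+\theta)^{k-1}-1\big)(1-x_{k}).\label{eq:loss}
\end{equation}
By Lemma \ref{lem:loss} in Appendix \ref{app:support}, this exceeds $0.2015$ for all large $N$. Since $\OPT=1+\eta\to1$, the claim follows.
\end{proof}

\section{Correlated Values}

Independence entered the proof of Proposition \ref{prop:guarantee} only to separate $V_{3}$ from $V_{2}$. With two bidders, $V_{3}=0$, and independence is not needed.

\begin{prop}
\label{prop:two}With two bidders and arbitrarily correlated values, every BCE without overbidding satisfies $W\ge0.686\,\OPT$.
\end{prop}

\subsubsection*{Proof of Proposition \ref{prop:two}.}

\begin{proof}
With $V_{3}=0$, \eqref{eq:RB} implies
\[
\E\,w+\ln(1/q)\,\Pi\ \ge\ (1-q)\OPT+q(1-q)\,\E V_{2}.
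\]
Since $t_{(1)}\le V_{2}$, \eqref{eq:sum} with zero floors implies $\ln(1/q)\,\Pi\ge(1-q)\OPT-\E V_{2}$. Multiply the second inequality by $q(1-q)$ and add it to the first. With $\kappa:=1+q(1-q)$, this gives
\[
\E\,w+\kappa\ln(1/q)\,\Pi\ \ge\ \kappa(1-q)\OPT.
\]
At $q=9/20$, we have $\kappa\ln(1/q)<1$ and $\kappa(1-q)>0.686$.
\end{proof}

Without overbidding, the third bidder in the correlated example of \citet{S14} is therefore indispensable, whatever information the other two hold.

\section{Concluding Remarks}

We have asked how much of the first-price auction's efficiency survives when bidders with independent values learn about one another. The answer depends on who is willing to place a losing bid just below the price. If an overbidder or a bidder who cannot revise her bid will do so, independence adds nothing to the guarantee $1-1/e$. If not, independence raises the guarantee, though not to the level that holds without additional information.

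The exact guarantee for BCE without overbidding remains open, and we do not expect either of our bounds to be tight. Proposition \ref{prop:guarantee} uses only two kinds of deviation, while Proposition \ref{prop:example} gives the weak bidders more information than they need.

\appendix

\section{\label{app:support}Appendix: Supporting Results}

\begin{lem}
\label{lem:indep}Suppose the leader's rivals have independent values, and let $p(z)=\Pr(V_{2}\le z)$. If $0\le x\le z$ and $p(x)>0$, then
\[
\Pr(V_{3}\le x,\ V_{2}>z)\ \ge\ p(x)\ln\big(1/p(z)\big).
\]
\end{lem}

\begin{proof}
Let $F_{j}$ be the distribution function of rival $j$, so that $p=\prod_{j}F_{j}$. The event occurs when one rival is above $z$ and all the others are at most $x$. Its probability is
\[
p(x)\sum_{j}\frac{1-F_{j}(z)}{F_{j}(x)}\ \ge\ p(x)\sum_{j}\Big(\frac{1}{F_{j}(z)}-1\Big)\ \ge\ p(x)\sum_{j}\ln\frac{1}{F_{j}(z)}.\qedhere
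\]
\end{proof}

\begin{lem}
\label{lem:g}For all $\pi\in[0,1]$, $g(\pi):=\beta^{2}\pi\,\Omega(\pi)+1/e+\pi\ln\pi\ge0.0514$.
\end{lem}

\begin{proof}
On $[1/e,1]$, $\Omega(\pi)=\pi-1-\ln\pi$, so $g''(\pi)=2\beta^{2}+(1-\beta^{2})/\pi>1$. Direct evaluation gives $g(0.4)>0.0519$ and $|g'(0.4)|<0.03$. Hence $g\ge0.0519-0.03^{2}/2>0.0514$ on this interval.

On $[0,1/e]$, $\Omega(\pi)=1-(e-1)\pi$. With $x=e\pi\in[0,1]$,
\[
e\,g=\beta^{2}x(1-\beta x)+1-x+x\ln x.
\]
The derivative in $x$ is $\beta^{2}-2\beta^{3}x+\ln x$. Since $\ln x\le x-1$ and $2\beta^{3}<1$, it is at most $\beta^{2}-2\beta^{3}<0$. Thus $g\ge g(1/e)$ on this interval.
\end{proof}

\begin{lem}
\label{lem:loss}The loss in \eqref{eq:loss} exceeds $0.2015$ for all large $N$.
\end{lem}

\begin{proof}
Write $s=j\theta\in[0,\lambda]$. As $N\to\infty$, $P_{0}\to e^{-\lambda}$ and, uniformly in $j$, $\ell_{j}/(P_{0}\theta)$ approaches $e^{s}(\lambda-s)$ and $M_{j}/P_{0}$ approaches
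\[
M(s):=1+s+\int_{0}^{s}e^{\tau}(\lambda-\tau)\,d\tau=(1+\lambda-s)e^{s}+s-\lambda.
\]
Since $e^{\tau}(\lambda-\tau)\le e^{\lambda-1}<3/2$, we have $e^{\tau}(\lambda-\tau)\le\frac{3}{5}M'(\tau)$. By \eqref{eq:x}, uniformly in $j<N$,
\[
1-x_{j}\ \ge\ \exp\Big(-\sum_{i=1}^{j}\frac{\ell_{i}}{M_{i-1}}\Big)
=\exp\Big(-\int_{0}^{s}\frac{e^{\tau}(\lambda-\tau)}{M(\tau)}\,d\tau\Big)+o(1)\ \ge\ M(s)^{-3/5}+o(1).
\]
The lower limit of \eqref{eq:loss} is therefore at least
\[
I:=e^{-\lambda}\int_{0}^{\lambda}(e^{s}-1)\,M(s)^{-3/5}\,ds.
\]

We bound $I$ by applying Jensen's inequality, with weight $e^{s}-1$, separately on $[0,0.8]$ and $[0.8,1.4]$. The total weights of these intervals are $0.4255\ldots$ and $1.2296\ldots$. An antiderivative of $(e^{s}-1)M(s)$ is
\[
\big(3+2(\lambda-s)\big)\big(e^{2s}/4-e^{s}\big)-(\lambda-s)^{2}/2,
\]
so its integrals over the two intervals are $1.0034\ldots$ and $4.4944\ldots$. The weighted means of $M$ are thus below $2.36$ and $3.66$. Since $2.36^{-3/5}>0.597$, $3.66^{-3/5}>0.459$ and $e^{-1.4}>0.2465$,
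\[
I>0.2465\,(0.425\cdot0.597+1.229\cdot0.459)>0.2015.\qedhere
\]
\end{proof}

\end{document}
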